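\documentclass[12pt]{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}

\def\ch{{\mathcal H}}
\def\ga{{\mathfrak A}}
\def\bn{{\mathbb N}}
\def\bp{{\mathbb P}}
\def\bz{{\mathbb Z}}
\def\a{\alpha}
\def\s{\sigma}
\def\f{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[An elementary proof of the quantum Ryll-Nardzewski theorem]
{An Elementary Proof of the Ryll-Nardzewski Theorem for Quantum Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Ryll-Nardzewski theorem for quantum stochastic
processes due to Aiello, Del Vecchio and Rossi. Its only analytic step is one
application of the Cauchy--Schwarz inequality to a finite orthogonal sum.
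We further show that the ordered monomials in the hypothesis of the theorem
can be replaced by monomials with pairwise distinct indices.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of random variables is exchangeable if its law is unaffected by
permuting the terms, and spreadable if its law is unaffected by passing to a
subsequence. The first property plainly implies the second, and Ryll-Nardzewski
\cite{RN} proved that for infinite sequences the converse holds too. The usual
proofs first show that a spreadable sequence is conditionally i.i.d., so that
exchangeability comes as a by-product of de Finetti's theorem, see
\cite[Theorem 1.1]{Kal}.

For non-commuting variables the converse is false, although K\"ostler \cite{K}
showed that spreadability still yields a form of conditional independence.
The equivalence does survive on the CAR algebra and on infinite tensor products,
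as proved by Crismale, Del Vecchio and Rossi \cite{CDR}. Aiello, Del Vecchio and
Rossi \cite[Theorem 3.2]{ADR} then extended it to every quotient of an infinite
free product on which permutations act and in which the ordered monomials span
a dense subspace. Their proof takes place in the GNS representation. It uses the
Alaoglu--Birkhoff ergodic theorem to insert the projection onto the invariant
vectors between the factors of a monomial, expands along a basis of invariant
vectors, and passes from invariant states to invariant functionals through the
Jordan decomposition. More recently, Del Vecchio and Rossi \cite{DR} have built
a de Finetti theory on conditional expectations onto the tail algebra. From it they obtain
an equivalence of the same kind for a weaker symmetry, weak spreadability, which
is not considered here.

The aim of this note is to prove the theorem of \cite{ADR}, restated below as
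Theorem \ref{main}, directly from the positivity of the state. No representation,
ergodic theorem, conditional expectation or decomposition of functionals is
needed. The idea is as follows. To exchange the indices $k$ and $k+1$ in a
monomial, spread the indices out, and place the second one at distance $q$ from
the first, once on its right and once on its left. The differences between the
two placements, for $q=1,\ldots,N$, turn out to be \emph{mutually orthogonal}.
They are also uniformly bounded, and they all have the same inner product with
one fixed element, namely the change in the moment caused by the exchange.
As $N$ is arbitrary, this change is zero. This is Lemma \ref{swap}, which holds
for every spreadable state on the free product and also gives the slightly
stronger Corollary \ref{distinct}.

The argument has several antecedents. The reduction to adjacent transpositions
acting on ordered monomials is the one made in \cite{ADR}. In the classical case,
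an elementary $L^2$ estimate takes the place of the ergodic theorem in
Kallenberg's second proof of \cite[Theorem 1.1]{Kal}, where it serves to construct
limits of averages. Lemma \ref{swap} follows the pattern of the model-theoretic
fact that indiscernible sequences in a stable theory are indiscernible sets
\cite{Sh}, the relevant stability being that of the inner product of a Hilbert
space, {\it cf.} \cite{KM}. See \cite{CT} for this point of view in classical
probability, and \cite{EGK} for spreadable sequences in Hilbert spaces.
What we add is a direct implementation of this pattern for an arbitrary
spreadable state, by means of the orthogonality described above. None of the
cited results is used in the proofs.

\section{Preliminaries}

\subsection{Quantum stochastic processes}
Throughout, $\bn=\{0,1,2,\ldots\}$, $\ga$ is a unital $C^*$-algebra, and
$\ast_\bn\ga$ is the unital universal free product of copies of $\ga$ indexed by
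$\bn$, with canonical embeddings $i_j$. A \emph{monomial} is a word
\[
w=i_{j_1}(a_1)\cdots i_{j_n}(a_n)\,,\qquad a_1,\ldots,a_n\in\ga\,,
\]
the empty word being $1$. We call $j_1,\ldots,j_n$ its \emph{indices};
repetitions are allowed. Monomials span a dense subspace of $\ast_\bn\ga$.
A monomial is \emph{ordered} if $j_1<\ldots<j_n$ or $j_1>\ldots>j_n$.

A quantum stochastic process $(\ga,\ch,\{\iota_j\}_{j\in\bn},\xi)$ consists of
unital representations $\iota_j$ of $\ga$ on a Hilbert space $\ch$ and a jointly
cyclic unit vector $\xi$. Its \emph{distribution} is the state $\f$ on
$\ast_\bn\ga$ given by
\[
\f(i_{j_1}(a_1)\cdots i_{j_n}(a_n))
=\langle\iota_{j_1}(a_1)\cdots\iota_{j_n}(a_n)\xi,\xi\rangle\,.
\]

\subsection{Spreadability and exchangeability}
Each map $f:\bn\to\bn$ induces a $*$-endomorphism $\a_f$ of $\ast_\bn\ga$ with
$\a_f\circ i_j=i_{f(j)}$, and $\a_{f\circ g}=\a_f\circ\a_g$.
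Let $\bp_\bn$ be the group of finitely supported permutations of $\bn$.
It is generated by the transpositions $\s_k=(k\ \ k+1)$, $k\in\bn$.
A state $\f$, or a process with distribution $\f$, is \emph{exchangeable} if
$\f\circ\a_\s=\f$ for all $\s\in\bp_\bn$, and \emph{spreadable} if
$\f\circ\a_f=\f$ for all strictly increasing $f:\bn\to\bn$.

\begin{rem}\label{order}
The value of a spreadable state on a monomial does not change if the indices
are relabelled in a way that preserves their relative order. Indeed, if there
are $m$ different indices, both monomials are obtained from one and the same
monomial with indices in $\{0,\ldots,m-1\}$ by applying strictly increasing maps
of $\bn$.
\end{rem}

\section{The Ryll-Nardzewski theorem on quotients of the free product}

\subsection{The theorem and its proof}
We keep the terminology of \cite{ADR}.

\begin{defin}
Let $I$ be a closed two-sided ideal of $\ast_\bn\ga$, with quotient map $p_I$.
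A state $\f$ \emph{factorizes through} $\ast_\bn\ga/I$ if it is the composition
of $p_I$ with a state of the quotient, that is, if $\f$ vanishes on $I$.
\end{defin}

\begin{thm}[{\cite[Theorem 3.2]{ADR}}]\label{main}
Suppose the closed two-sided ideal $I$ of $\ast_\bn\ga$ satisfies:
\begin{itemize}
\item[(i)] $\a_\s(I)\subseteq I$ for all $\s\in\bp_\bn$;
\item[(ii)] the images under $p_I$ of the ordered monomials span a dense
subspace of $\ast_\bn\ga/I$.
\end{itemize}
Then, for a quantum stochastic process whose distribution factorizes through
$\ast_\bn\ga/I$, spreadability is equivalent to exchangeability.
\end{thm}

The proof rests on the following lemma, in which the ideal plays no role.

\begin{lem}\label{swap}
Let $\f$ be a spreadable state on $\ast_\bn\ga$ and $k\in\bn$. If $x,y$ are
monomials such that $k+1$ is not an index of $x$ and $k$ is not an index of $y$,
then
\[
\f(xy)=\f(\a_{\s_k}(xy))\,.
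\]
\end{lem}

\begin{proof}
Set $\delta:=\f(xy)-\f(\a_{\s_k}(xy))$. Fix $N\geq1$ and put $c:=(N+1)(k+1)$.
For integers $q$ with $0<|q|\leq N$, define $f_q:\bn\to\bn$ by
\[
f_q(j):=\begin{cases}
(N+1)(j+1) & \text{if } j\neq k+1\,,\\
c+q & \text{if } j=k+1\,.
\end{cases}
\]
Thus $k$ goes to $c$, $k+1$ goes to $c+q$, and every other index goes outside
$[c-N,c+N]$. The monomial $X:=\a_{f_q}(x)$ does not depend on $q$, because $k+1$
is not an index of $x$. Set
\[
Y_q:=\a_{f_q}(y)\,,\qquad D_q:=Y_q-Y_{-q}\,.
\]
For $q>0$ both $f_q$ and $f_{-q}\circ\s_k$ are strictly increasing, so
$\f(XY_q)=\f(xy)$ and $\f(XY_{-q})=\f(\a_{\s_k}(xy))$. Hence
\begin{equation}\label{constant}
\f(XD_q)=\delta\,,\qquad 1\leq q\leq N\,.
\end{equation}

Now let $0<q<|r|\leq N$. Since $k$ is not an index of $y$, the only index of
$Y_r^*Y_q$ that can lie in $[c-q,c+q]$ is $c+q$, and it does not occur in
$Y_r^*$. Replacing it by $c-q$ therefore preserves the relative order of the
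indices and produces $Y_r^*Y_{-q}$. By Remark \ref{order}, $\f(Y_r^*D_q)=0$.
As this holds for both signs of $r$, we get
\begin{equation}\label{orthogonal}
\f(D_r^*D_q)=0\,,\qquad 1\leq q<r\leq N\,,
\end{equation}
and the same for $r<q$ by taking adjoints.

Finally, let $D:=D_1+\cdots+D_N$. By \eqref{constant}, the Cauchy--Schwarz
inequality and \eqref{orthogonal},
\[
N^2|\delta|^2=|\f(XD)|^2\leq\f(XX^*)\sum_{q=1}^N\f(D_q^*D_q)
\leq 4N\|x\|^2\|y\|^2\,.
\]
Since $N$ is arbitrary, $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\f$ be the distribution of the process. If $\f$ is exchangeable, it is
spreadable, because on any finite set a strictly increasing map agrees with an
element of $\bp_\bn$.

Conversely, let $\f$ be spreadable, fix $k$, and consider the bounded hermitian
functional $\psi:=\f-\f\circ\a_{\s_k}$. A monomial with strictly increasing
indices splits as $xy$, with the indices of $x$ at most $k$ and those of $y$ at
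least $k+1$, so $\psi$ vanishes on it by Lemma \ref{swap}. Taking adjoints, we
see that $\psi$ vanishes on all ordered monomials. By (i), $\psi$ also vanishes
on $I$, so it descends to a bounded functional on $\ast_\bn\ga/I$, which is zero
by (ii). Thus $\f$ is invariant under every $\s_k$, and hence under $\bp_\bn$.
\end{proof}

The lemma gives somewhat more than the theorem requires.

\begin{cor}\label{distinct}
For any spreadable state $\f$ on $\ast_\bn\ga$ and any $a_1,\ldots,a_n\in\ga$,
the moment $\f(i_{j_1}(a_1)\cdots i_{j_n}(a_n))$ is the same for all choices of
pairwise distinct indices $j_1,\ldots,j_n$. Moreover, Theorem \ref{main} remains
true if in {\rm(ii)} the ordered monomials are replaced by all monomials with
pairwise distinct indices.
\end{cor}

\begin{proof}
Let $w$ have pairwise distinct indices and let $k\in\bn$. Each of $k$ and $k+1$
occurs at most once in $w$, so either $w$ or $w^*$ splits as in Lemma \ref{swap}.
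Hence $\f(w)=\f(\a_{\s_k}(w))$. The monomial $\a_{\s_k}(w)$ again has pairwise
distinct indices, so by iteration $\f(w)=\f(\a_\s(w))$ for all $\s\in\bp_\bn$.
This proves the first assertion. It also shows that the functional $\psi$ in the
proof of Theorem \ref{main} vanishes on all such $w$, and the second assertion
follows as in that proof.
\end{proof}

\begin{rem}
The proofs apply unchanged with $\bz$ in place of $\bn$. The applications in
\cite[Corollaries 3.3 and 3.6]{ADR}, to the $C^*$-algebra generated by a process
and to tensor products twisted by an antisymmetric bicharacter, are special cases
of Theorem \ref{main}.
\end{rem}

\subsection{A counterexample: interlaced indices}
Together with its adjoint version, Lemma \ref{swap} allows us to exchange $k$ and
$k+1$ whenever all occurrences of one precede all occurrences of the other.
The shortest pattern left out is $k,k+1,k$, and there the conclusion can already
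fail. A familiar process on the monotone Fock space shows this, see \cite{Mu,CFG}.

\begin{example}
Let $\ch$ have an orthonormal basis $\{e_S\}$ labelled by the finite subsets $S$
of $\bn$, and let $\xi:=e_\emptyset$. Let $T_j$ be the self-adjoint contraction
that interchanges $e_S$ and $e_{S\cup\{j\}}$ for every
$S\subseteq\{0,\ldots,j-1\}$ and annihilates the other basis vectors. Take
$\ga:=C([-1,1])$ and $\iota_j(a):=a(T_j)$. For a strictly increasing $f$, the
isometry $V_fe_S:=e_{f(S)}$ fixes $\xi$ and satisfies $V_fT_j=T_{f(j)}V_f$, so the
process is spreadable. However, $T_1T_0\xi=e_{\{0,1\}}$ and $T_0T_1\xi=0$, whence
\[
\langle T_0T_1^2T_0\xi,\xi\rangle=1\,,\qquad
\langle T_1T_0^2T_1\xi,\xi\rangle=0\,.
\]
\end{example}

\end{document}
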